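\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\title{Explicit Lossy Two-Source Rank Condensers in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forbes and Guruswami introduced two-source rank condensers in 2014. These are bilinear maps $\FF^n\times\FF^n\to\FF^t$ that are nearly injective on $U\otimes V$ for every pair of $r$-dimensional subspaces $U$ and $V$. They showed that the optimal output length is $t=\Theta(nr)$ when no rank may be lost, and that much shorter outputs exist when a small fraction may be lost. They asked for an explicit construction with $t=o(nr)$. We answer their question over every field of characteristic zero, with $t=O(r^2+nr^{1-c})$ for an absolute constant $c>0$. This is optimal up to a constant factor when $r\geq n^{1/(1+c)}$. The main step evaluates a product of two polynomials on the edges of a graph cut out by a non-malleable extractor. As a consequence, for each $\delta>0$, a bounded number of sources of rank $n^\delta$ can be condensed explicitly to the optimal length.
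\end{abstract}

\maketitle

\section{Introduction}

The study of \textit{two-source extractors} goes back to the work of Chor and Goldreich in the 1980s \cite{ChG}. The goal is to find a single explicit function that merges any two independent weak sources of randomness into a shorter and better one. This problem and its relatives have analogues in linear algebra, where a source is replaced by a subspace and entropy is measured by dimension. The resulting objects include \textit{rank extractors} \cite{GR}, \textit{subspace designs} \cite{GK}, and \textit{dimension expanders}. Explicit dimension expanders were first constructed in characteristic zero by Lubotzky and Zelmanov \cite{LZ}, and later over all fields by Bourgain and Yehudayoff \cite{BY}.

In 2014, Forbes and Guruswami \cite{FG} organized these objects around the notion of a \textit{rank condenser} and introduced its two-source version. The tensor product merges two $r$-dimensional subspaces of $\FF^n$ into an $r^2$-dimensional subspace of $\FF^{n^2}$. A two-source rank condenser does the same with a smaller ambient space $\FF^t$. Forbes and Guruswami showed that lossless bilinear condensers are equivalent to linear rank-metric codes. The classical constructions \cite{Gab,Roth} then give $t=O(nr)$, which is optimal. They also showed by the probabilistic method that $t=O(r^2+n/r)$ suffices if a fixed fraction of the rank may be lost. Their explicit lossy condensers still have output length of order $nr$, and they asked whether one can reach $o(nr)$.

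Several neighboring questions have since seen progress. Guruswami, Resch, and Xing constructed lossless dimension expanders over large finite fields \cite{GRX}; these correspond to a second source that fills a space of constant dimension. Guo--Raj--Shangguan--Zhang and Cohen--Doron--Goldgraber constructed seeded rank extractors and condensers for one source over small fields \cite{GRSZ,CDG}. However, to our knowledge, no explicit two-source condenser with output length $o(nr)$ was known over any field.

We construct such condensers over every field of characteristic zero, and we save a power of $r$. When $r$ is at least a fixed power $n^{1/(1+c)}$, the output length is $O(r^2)$, which is optimal. For smaller $r$ we do not reach the probabilistic bound, and we do not treat finite fields. Precise statements are given in Subsection \ref{s:main}.

The proof joins two existing lines of work. The first bounds the rank of a complex matrix by rescaling it and comparing two traces. This method was developed by Forster \cite{For}, Barak--Dvir--Wigderson--Yehudayoff \cite{BDWY}, and Dvir--Saraf--Wigderson \cite{DSW}. The second is the theory of \textit{two-source non-malleable extractors}. These were defined by Cheraghchi and Guruswami \cite{CG}, first constructed by Chattopadhyay, Goyal, and Li \cite{CGL}, and constructed with exponentially small error by Li \cite{Li}. The link is that the squared absolute values of the entries of an orthogonal projection describe a random way of tampering with a coordinate. Two subspaces give two independent tamperings, and the trace that we need to bound is proportional to the probability that they send an edge of a graph to an edge.

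\section{Background}

Throughout, $\FF$ is a field of characteristic zero and $[M]=\{1,\dots,M\}$. We identify $\FF^n$ with the space of polynomials in $\FF[z]$ of degree less than $n$.

\subsection{Rank condensers}

Given a multilinear map $f:(\FF^n)^k\to\FF^t$ and subspaces $U_1,\dots,U_k\subset\FF^n$, let $f(U_1,\dots,U_k)$ denote the span of the vectors $f(u_1,\dots,u_k)$ with $u_i\in U_i$. We call $t$ the \emph{output length} of $f$.

\begin{defn}[\bf Rank Condenser]\cite{FG}
A bilinear map $f:\FF^n\times\FF^n\to\FF^t$ is an \emph{$(r,\varepsilon)$-condenser} if
\[\dim f(U,V)\geq(1-\varepsilon)\dim U\cdot\dim V\]
for all subspaces $U$ and $V$ of dimension $r$. It is a \emph{$(\leq r,\varepsilon)$-condenser} if the same holds for all subspaces of dimension at most $r$. It is \emph{lossless} if $\varepsilon=0$.
\end{defn}

We define \emph{$k$-source condensers} in the same way, by requiring a $k$-linear map to satisfy $\dim f(U_1,\dots,U_k)\geq(1-\varepsilon)\prod_i\dim U_i$. A family of maps is \emph{explicit} if its coefficients are integers, independent of $\FF$, that a deterministic algorithm computes in time polynomial in $n$ and $1/\varepsilon$. The number of sources is regarded as fixed.

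Recall that the \emph{Wronskian} of $v_1,\dots,v_s\in\FF[z]$ is the determinant of the matrix of derivatives $(v_i^{(j)})$, where $1\leq i\leq s$ and $0\leq j<s$. In characteristic zero, it is nonzero whenever the $v_i$ are linearly independent over $\FF$.

\begin{eg}\label{e:lossless}
The map $f(u,v)=(uv,uv',\dots,uv^{(r-1)})$ is a lossless $(\leq r,0)$-condenser with output length at most $2nr$. Indeed, let $v_1,\dots,v_s$ be a basis of $V$, with $s\leq r$, and suppose that $\sum_i f(u_i,v_i)=0$. The Wronskian matrix of the $v_i$ is invertible over $\FF(z)$, so every $u_i$ is zero.
\end{eg}

\begin{rem}\label{r:lower}
Every element of $\FF^n\otimes V$ with $\dim V=r$ lies in $U\otimes V$ for some $U$ of dimension $r$. A lossless condenser is therefore injective on $\FF^n\otimes V$, and so it has $t\geq nr$.

An $(r,\varepsilon)$-condenser with $\varepsilon<1$ has $t\geq(1-\varepsilon)r^2$. It also has $t>(n-r)/r$, because for fixed $U$ the condition $f(U,v)=0$ imposes at most $tr$ linear equations on $v$. Hence, for fixed $\varepsilon$, output length $o(nr)$ is possible only when $r\to\infty$ and $n/r\to\infty$.
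\end{rem}

\subsection{Non-malleable extractors}

A random variable has \emph{min-entropy at least $k$} if it takes each value with probability at most $2^{-k}$. Two random variables are \emph{$\gamma$-close} if the probabilities that they assign to any set differ by at most $\gamma$.

\begin{defn}[\bf Non-Malleable Extractor]\cite{CG}
A function $h:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}^m$ is a \emph{two-source non-malleable extractor} for min-entropy $k$ with error $\gamma$ if the following holds. Let $X$ and $Y$ be independent random variables on $\{0,1\}^\ell$ with min-entropy at least $k$. Let $\varphi$ and $\psi$ be maps from $\{0,1\}^\ell$ to itself, at least one of which has no fixed point. Then
\[\big(h(X,Y),\,h(\varphi(X),\psi(Y))\big)\quad\text{is $\gamma$-close to}\quad\big(W,\,h(\varphi(X),\psi(Y))\big),\]
where $W$ is uniform on $\{0,1\}^m$ and independent of $(X,Y)$.
\end{defn}

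The following special case of a theorem of Li is the only nonelementary input to our proofs.

\begin{thm}\cite{Li}\label{t:Li}
There is an absolute constant $0<\beta<1$ with the following property. For every sufficiently large $\ell$, there is a two-source non-malleable extractor $h:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}^m$ for min-entropy $(1-\beta)\ell$, with $m\geq\beta\ell$ and error $2^{-\beta\ell}$, that is computable in time polynomial in $\ell$.
\end{thm}

The statement remains true when $\beta$ is decreased. We fix a rational value of $\beta$, so that all roundings below can be computed exactly.

\subsection{Evaluation along a graph}

We regard a subset $E\subset[M]\times[M]$ as a bipartite graph.

\begin{defn}[\bf Product Along a Graph]
For subspaces $U,V\subset\FF^M$, let $U*_EV\subset\FF^E$ be the span of the vectors $(u_xv_y)_{(x,y)\in E}$ with $u\in U$ and $v\in V$.
\end{defn}

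Equivalently, $U*_EV$ is the image of $U\otimes V\subset\FF^{[M]\times[M]}$ under restriction to the coordinates in $E$. The basic map of this paper is
\begin{align*}
f_E:\FF^n\times\FF^n&\longrightarrow\FF^E\\
(u,v)&\longmapsto\big(u(x)\,v(y)\big)_{(x,y)\in E},
\end{align*}
where the polynomials $u$ and $v$ are evaluated at the integers $x$ and $y$. For $M\geq n$, evaluation on $[M]$ embeds $\FF^n$ in $\FF^M$, and under this embedding $f_E(U,V)=U*_EV$.

\subsection{Main results}\label{s:main}

\begin{thm}\label{Main}
There are absolute constants $c>0$, $C$, and $n_0$ such that the following statements hold over every field $\FF$ of characteristic zero.
\begin{enumerate}
\item Let $n\geq n_0$, and let $t$ be an integer with $n^{2-2c}\leq t\leq n^2$. There is an explicit bilinear map $f:\FF^n\times\FF^n\to\FF^t$ such that, for all subspaces $U$ and $V$ of any dimensions $r$ and $s$,
\[\dim f(U,V)\geq(1-5n^{-2c})\,\frac{rs\cdot t}{rs+t}.\]

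\item Let $1\leq r\leq n$ and $0<\varepsilon<1$. There is an explicit $(\leq r,\varepsilon)$-condenser $\FF^n\times\FF^n\to\FF^t$ with
\[t\leq C\left(\frac{r^2}{\varepsilon}+\frac{nr^{1-c}}{\varepsilon^2}\right).\]

\item Fix a power of two $k$ and $0<\varepsilon<1$. For $1\leq r\leq n$, there is an explicit $k$-source $(\leq r,\varepsilon)$-condenser $(\FF^n)^k\to\FF^t$ with
\[t=O_{k,\varepsilon}\big(r^k+nr^{(k-1)(1-c)}\big).\]
\end{enumerate}
\end{thm}

For fixed $\varepsilon$, part (2) gives output length $o(nr)$ throughout the range allowed by Remark \ref{r:lower}. The output length in part (3) is $O(r^k)$, and hence optimal up to a constant factor, whenever $n\leq r^{1+c(k-1)}$. In particular, $O(1/\delta)$ sources suffice for this when $r\geq n^\delta$.

\section{Non-Malleable Graphs}

In this section, we restate Theorem \ref{t:Li} as a property of graphs. Call a random variable on $[M]$ \emph{spread} if it takes each value with probability at most $4/M$.

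\subsection{Graphs from extractors}

\begin{defn}[\bf Non-Malleable Graph]\label{d:graph}
Let $0\leq\tau\leq1$. A graph $E\subset[M]\times[M]$ is \emph{$(\tau,\gamma)$-non-malleable} if the following hold for all independent spread random variables $X$ and $Y$.
\begin{enumerate}[label=(\roman*)]
\item $\big|\Pr[(X,Y)\in E]-\tau\big|\leq\gamma$.
\item For all maps $\varphi,\psi:[M]\to[M]$, at least one of which has no fixed point,
\[\Pr\big[(X,Y)\in E\text{ and }(\varphi(X),\psi(Y))\in E\big]\leq\tau\Pr\big[(\varphi(X),\psi(Y))\in E\big]+\gamma.\]
\end{enumerate}
\end{defn}

Informally, $E$ has density $\tau$ and has no approximate symmetries. The relation between non-malleable extractors and robustly asymmetric graphs is due to Goldreich and Wigderson \cite{GW}.

\begin{prop}\label{p:graphs}
Let $M$ be a sufficiently large power of two, and let $0\leq\tau_0\leq1$. One can construct, in time polynomial in $M$, a $(\tau,M^{-\beta})$-non-malleable graph $E\subset[M]\times[M]$ for some $\tau$ with $\tau_0-M^{-\beta}\leq\tau\leq\tau_0$.
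\end{prop}

\begin{proof}
Write $M=2^\ell$, identify $[M]$ with $\{0,1\}^\ell$, and let $h$ be the extractor of Theorem \ref{t:Li}. Let $S$ consist of the first $\lfloor2^m\tau_0\rfloor$ strings in $\{0,1\}^m$. Put $\tau:=|S|/2^m$ and $E:=h^{-1}(S)$. Since $2^{-m}\leq M^{-\beta}$, the number $\tau$ lies in the stated range.

A spread random variable has min-entropy at least $\ell-2$, which is at least $(1-\beta)\ell$ for large $\ell$. Thus, the two pairs in the definition of a non-malleable extractor are $M^{-\beta}$-close. Testing them on the set $S\times S$ gives (ii). Testing them on $S\times\{0,1\}^m$, for any admissible $\varphi$ and $\psi$, gives (i).
\end{proof}

\subsection{Random tampering}

We will apply condition (ii) to tamperings that are themselves random.

\begin{lem}\label{l:random}
Let $E$ be $(\tau,\gamma)$-non-malleable. Let $(X,X')$ and $(Y,Y')$ be random elements of $[M]\times[M]$ that are independent of each other, with $X$ and $Y$ spread. Suppose that $X\neq X'$ with probability one, or that $Y\neq Y'$ with probability one. Then
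\[\Pr\big[(X,Y)\in E\text{ and }(X',Y')\in E\big]\leq\tau\Pr\big[(X',Y')\in E\big]+\gamma.\]
\end{lem}

\begin{proof}
The two cases are alike, so suppose that $X\neq X'$ with probability one. Choose a random map $\varphi$ as follows. If $\Pr[X=x]>0$, draw $\varphi(x)$ from the conditional distribution of $X'$ given $X=x$. Otherwise, let $\varphi(x)$ be any element other than $x$. Then $\varphi$ has no fixed point. Choose $\psi$ from $(Y,Y')$ by the same rule. Make all of these choices independently of each other and of $X$ and $Y$.

The quadruple $(X,\varphi(X),Y,\psi(Y))$ has the same distribution as $(X,X',Y,Y')$. The lemma follows by averaging Definition \ref{d:graph}(ii) over $\varphi$ and $\psi$.
\end{proof}

\section{The Rank Bound}

\subsection{Products along a non-malleable graph}

The goal of this subsection is the following proposition. It applies to subspaces of any code with large minimum distance.

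\begin{prop}\label{p:rank}
Let $M\geq3n$ and $0<\eta<1$. Let $E\subset[M]\times[M]$ be $(\tau,\gamma)$-non-malleable, where $\tau>0$ and $\gamma\leq\eta\tau^2$. Let $U,V\subset\FF^M$ be subspaces of dimensions $r$ and $s$, and suppose that every nonzero vector of $U$ or $V$ has fewer than $n$ zero coordinates. Then
\[\dim(U*_EV)\geq(1-\eta)^2\,\frac{rs\cdot T}{rs+T},\qquad\text{where }T:=\tau(M-n)^2.\]
\end{prop}

The hypothesis says that restriction to any $n$ coordinates is injective on $U$ and on $V$. In particular, $r,s\leq n$.

The proof uses two lemmas about complex subspaces. The first rescales the coordinates so that none of them carries much more than its share of the subspace. It is a one-sided form of the radial isotropic position of Barthe \cite{Bar} and Forster \cite{For}; a closely related reweighting appears in \cite{CLMMPS}. We include the short proof.

\begin{lem}\label{l:scaling}
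Let $M>n$, and let $U\subset\CC^M$ be a subspace of dimension $r\geq1$ in which every nonzero vector has fewer than $n$ zero coordinates. There is a diagonal matrix $D$ with positive diagonal entries such that the orthogonal projection $P$ onto $DU$ satisfies
\[P_{xx}\leq\frac{r}{M-n}\qquad\text{for all }x\in[M].\]
\end{lem}

\begin{proof}
Let $A$ be an $M\times r$ matrix whose columns form a basis of $U$. For $w\in\RR^M$, put $D_w:=\diag(e^{-w_x/2})$ and
\[\Phi(w):=\log\det(A^*D_w^2A)+\frac{r}{M-n}\sum_xw_x.\]
The orthogonal projection onto $D_wU$ is $P(w)=D_wA(A^*D_w^2A)^{-1}A^*D_w$. Differentiating the determinant gives
\[\frac{\partial\Phi}{\partial w_x}=\frac{r}{M-n}-P(w)_{xx}.\]
At a minimum of $\Phi$ on the orthant $\RR^M_{\geq0}$, all of these partial derivatives are nonnegative. So it suffices to show that such a minimum exists.

For an $r$-subset $B\subset[M]$, let $A_B$ be the submatrix of $A$ with rows in $B$. By the Cauchy--Binet formula,
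\[\det(A^*D_w^2A)=\sum_B|\det A_B|^2\exp\Big(-\sum_{x\in B}w_x\Big).\]
Let $\mu>0$ be the smallest nonzero value of $|\det A_B|^2$. Fix $w\in\RR^M_{\geq0}$, and choose $n$ indices on which $w$ takes its $n$ smallest values. Each of these values is at most each of the $M-n+1$ largest values, and hence is at most $\sum_xw_x/(M-n+1)$. The corresponding $n$ rows of $A$ have rank $r$ by hypothesis, so they include a set $B$ with $\det A_B\neq0$. Keeping only this term of the sum, we obtain
\[\Phi(w)\geq\log\mu+\left(\frac{r}{M-n}-\frac{r}{M-n+1}\right)\sum_xw_x.\]
Thus, $\Phi(w)\to\infty$ as $w\to\infty$ in the orthant, and the minimum exists.
\end{proof}

The second lemma is where non-malleability enters.

\begin{lem}\label{l:moments}
Let $M\geq3n$, and let $E\subset[M]\times[M]$ be $(\tau,\gamma)$-non-malleable. Let $P$ and $Q$ be orthogonal projections of $\CC^M$, of ranks $r$ and $s$ with $1\leq r,s\leq n$. Suppose that
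\[P_{xx}\leq\frac{r}{M-n}\qquad\text{and}\qquad Q_{yy}\leq\frac{s}{M-n}\]
for all $x$ and $y$. Let $G$ be the principal submatrix of $P\otimes Q$ indexed by $E$, and put $p:=\tr(G)/(rs)$. Then $p\geq\tau-\gamma$, and
\[\frac{\tr(G^2)}{rs}\leq\tau p+\gamma+\frac{rs}{(M-n)^2}\,p.\]
\end{lem}

\begin{proof}
\textbf{The traces as probabilities.} Since $P=P^*=P^2$, we have $\sum_{x'}|P_{xx'}|^2=P_{xx}$ and $\sum_xP_{xx}=r$. The same holds for $Q$, with $s$ in place of $r$. We may therefore define random pairs $(X,X')$ and $(Y,Y')$, independent of each other, by
\[\Pr[X=x,\ X'=x']=\frac{|P_{xx'}|^2}{r},\qquad\Pr[Y=y,\ Y'=y']=\frac{|Q_{yy'}|^2}{s}.\]
Both $X$ and $X'$ take the value $x$ with probability $P_{xx}/r$, and both $Y$ and $Y'$ take the value $y$ with probability $Q_{yy}/s$.

Let $\cE$ be the event $(X,Y)\in E$, and let $\cE'$ be the event $(X',Y')\in E$. The matrix $G$ is Hermitian, and its entry in row $(x,y)$ and column $(x',y')$ is $P_{xx'}Q_{yy'}$. Hence,
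\begin{equation}\label{eq:traces}
p=\Pr[\cE]=\Pr[\cE'],\qquad\frac{\tr(G^2)}{rs}=\Pr[\cE\cap\cE'].
\end{equation}

\textbf{The conditional distributions are spread.} Put $\theta:=\Pr[X=X']=\sum_xP_{xx}^2/r$. The Cauchy--Schwarz inequality and the bound on $P_{xx}$ give
\[\frac rM\leq\theta\leq\frac{r}{M-n}\leq\frac12.\]
Using $M-n\geq2M/3$, we find that, for every $x$,
\begin{align*}
\Pr[X=x]&\leq\frac1{M-n}\leq\frac{3}{2M},\\
\Pr[X=x\mid X\neq X']&\leq\frac{\Pr[X=x]}{1-\theta}\leq\frac3M,\\
\Pr[X=x\mid X=X']&=\frac{P_{xx}^2}{r\theta}\leq\frac{M}{(M-n)^2}\leq\frac{9}{4M}.
\end{align*}
So $X$ is spread, and it stays spread after conditioning on $X=X'$ or on $X\neq X'$. The same is true of $Y$. In particular, Definition \ref{d:graph}(i) gives $p\geq\tau-\gamma$.

\textbf{The second trace.} Partition the probability space into the events
\[\cA_1=\{X\neq X'\},\qquad\cA_2=\{X=X',\ Y\neq Y'\},\qquad\cA_3=\{X=X',\ Y=Y'\}.\]
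Each is the intersection of an event determined by $(X,X')$ with an event determined by $(Y,Y')$. So the two pairs remain independent after conditioning on any $\cA_i$. By the previous step, Lemma \ref{l:random} applies conditionally on $\cA_1$ and on $\cA_2$. It gives
\[\Pr[\cE\cap\cE'\mid\cA_i]\leq\tau\Pr[\cE'\mid\cA_i]+\gamma\qquad\text{for }i=1,2.\]
Multiplying by $\Pr[\cA_i]$ and adding, we get
\[\Pr[\cE\cap\cE'\cap(\cA_1\cup\cA_2)]\leq\tau\Pr[\cE']+\gamma=\tau p+\gamma.\]
The remaining event is bounded directly:
\[\Pr[\cE\cap\cE'\cap\cA_3]=\sum_{(x,y)\in E}\frac{P_{xx}^2Q_{yy}^2}{rs}\leq\frac{rs}{(M-n)^2}\sum_{(x,y)\in E}\frac{P_{xx}Q_{yy}}{rs}=\frac{rs}{(M-n)^2}\,p.\]
Adding the last two inequalities and using \eqref{eq:traces} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rank}]
We may assume that $r,s\geq1$. Choose bases of $U$ and $V$. Their coordinates generate a finitely generated field of characteristic zero, which embeds in $\CC$. The hypothesis on $U$ and $V$ and the conclusion are statements about ranks of matrices over this field, and ranks are preserved by field extensions. So we may assume that $\FF=\CC$.

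Multiplying $U$ and $V$ by invertible diagonal matrices multiplies $U*_EV$ by an invertible diagonal matrix, and so does not change its dimension. By Lemma \ref{l:scaling}, we may thus assume that the orthogonal projections $P$ and $Q$ onto $U$ and $V$ satisfy the hypotheses of Lemma \ref{l:moments}. Let $G$ and $p$ be as in that lemma.

Let $R:\CC^{[M]\times[M]}\to\CC^E$ be the restriction map, and put $L:=R(P\otimes Q)$. The image of $L$ is $U*_EV$, and $G=LL^*$. So $G$ is positive semidefinite of rank $\dim(U*_EV)$. Since $\gamma\leq\eta\tau^2\leq\eta\tau$, we have
\[p\geq(1-\eta)\tau>0\qquad\text{and}\qquad\tau+\frac\gamma p\leq\tau+\frac{\eta\tau}{1-\eta}=\frac{\tau}{1-\eta}.\]
Now apply the Cauchy--Schwarz inequality to the nonzero eigenvalues of $G$, and then use Lemma \ref{l:moments}:
\[\rank G\geq\frac{(\tr G)^2}{\tr(G^2)}\geq\frac{rs\cdot p}{\tau+\gamma/p+rs/(M-n)^2}\geq(1-\eta)^2\,\frac{rs\cdot\tau}{\tau+rs/(M-n)^2}.\]
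Multiplying the numerator and denominator by $(M-n)^2$ gives the stated bound.
\end{proof}

\begin{eg}
The trace estimate fails for graphs with many symmetries, however well they expand. Suppose that a group $\Gamma$ of order $g$ acts freely on $[M]$, and that its diagonal action preserves a graph $E$ with $\tau M^2$ edges. Let $U=V$ be the space of $\Gamma$-invariant vectors. It has dimension $r=M/g$, and its orthogonal projection has constant diagonal $r/M$. Every element of $U*_EV$ is a $\Gamma$-invariant function on $E$, so
\[\dim(U*_EV)\leq\frac{|E|}{g}=\frac{|E|}{Mr}\,r^2.\]
Such a graph needs on the order of $Mr$ edges to retain a constant fraction of the rank of this pair. Condition (ii) of Definition \ref{d:graph} is what removes this obstruction.
\end{eg}

\subsection{Proof of the bound for all ranks}

\begin{proof}[Proof of Theorem \ref{Main}.1 (All Ranks at Once)]
Put $c:=\beta/16$ and $\eta:=n^{-2c}$, so that $n^{-\beta}=\eta^8$ and $t\geq\eta n^2$. Let $M$ be the smallest power of two with $M\geq3n/\eta$. Choose $n_0$ so that, for all $n\geq n_0$, we have $\eta\leq10^{-4}$ and Proposition \ref{p:graphs} applies to $M$. Since $M<6n/\eta$, we have
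\[\frac{t}{M^2}\geq\frac{\eta^3}{36}.\]

Apply Proposition \ref{p:graphs} with $\tau_0=(1-\eta)t/M^2$. We obtain a $(\tau,\gamma)$-non-malleable graph $E$ with $\gamma=M^{-\beta}\leq\eta^8\leq\eta t/M^2$. Therefore,
\[(1-2\eta)t\leq\tau M^2\leq(1-\eta)t.\]
In particular, $\tau\geq\eta^3/72$, and so $\eta\tau^2\geq\eta^7/5184\geq\eta^8\geq\gamma$.

Taking $X$ and $Y$ uniform in Definition \ref{d:graph}(i) shows that
\[|E|\leq(\tau+\gamma)M^2\leq(1+\eta)\tau M^2\leq t.\]
Let $f$ be the map $f_E$, padded with zero coordinates to length $t$. Its coefficients are the integers $x^iy^j$ with $x,y\leq M$ and $i,j<n$, so it is explicit.

A nonzero polynomial of degree less than $n$ has fewer than $n$ roots in $[M]$. Thus, Proposition \ref{p:rank} applies to the images in $\FF^M$ of any subspaces $U,V\subset\FF^n$. Here,
\[T=\tau(M-n)^2\geq(1-2\eta)(1-\eta/3)^2\,t\geq(1-3\eta)t.\]
Since $T/(rs+T)$ is nondecreasing in $T$, we conclude that
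\[\dim f(U,V)\geq(1-\eta)^2(1-3\eta)\,\frac{rs\cdot t}{rs+t}\geq(1-5\eta)\,\frac{rs\cdot t}{rs+t}.\qedhere\]
\end{proof}

\section{Small Ranks and Many Sources}

Theorem \ref{Main}.1 is strongest when $r$ is close to $n$ on a logarithmic scale. For smaller $r$, we first map both sources to a smaller ambient space in several ways, one of which loses little rank.

\subsection{Truncated Taylor expansions}

For integers $j$ and $b\geq1$, let $R_j:\FF^n\to\FF^b$ send a polynomial to its first $b$ Taylor coefficients at $z=j$. These maps have integer coefficients. The following lemma is the Wronskian argument of Guruswami and Kopparty \cite{GK}. Its use for lossy condensing is due to Forbes and Guruswami \cite{FG}.

\begin{lem}\label{l:Taylor}
Let $U\subset\FF^n$ be a subspace of dimension at most $b/2$. Then, for every $d\geq1$,
\[\sum_{j=1}^d\dim(U\cap\ker R_j)\leq\frac{2n}{b}\dim U.\]
\end{lem}

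\begin{proof}
Put $r:=\dim U$, which we may assume is positive, and $k_j:=\dim(U\cap\ker R_j)$. The Wronskian of a basis of $U$ is a nonzero polynomial of degree at most $rn$. Up to a nonzero scalar, it does not depend on the basis.

Fix $j$, and choose a basis whose first $k_j$ members lie in $\ker R_j$. These members are divisible by $(z-j)^b$, so their derivatives of order less than $r$ are divisible by $(z-j)^{b-r+1}$. Hence, the Wronskian vanishes at $j$ to order at least $k_j(b-r+1)\geq k_jb/2$. Summing over $j$ gives $\sum_jk_jb/2\leq rn$.
\end{proof}

\subsection{Construction of the condensers}

\begin{proof}[Proof of Theorem \ref{Main}.2 (Two Sources)]
Let $c$ and $n_0$ be as in Theorem \ref{Main}.1.

\textbf{Case 1:} $r<n_0$ or $r^{2c}<15/\varepsilon$. Then $r^c=O(1/\varepsilon)$. The lossless map of Example \ref{e:lossless} has output length at most $2nr=O(nr^{1-c}/\varepsilon)$, as required.

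\textbf{Case 2:} $r\geq n_0$ and $r^{2c}\geq15/\varepsilon$. Put
\[t_0:=\left\lceil\frac{4r^2}{\varepsilon}\right\rceil,\qquad b:=\left\lfloor t_0^{1/(2-2c)}\right\rfloor,\qquad d:=\left\lceil\frac{12n}{\varepsilon b}\right\rceil.\]
We have $1/(2-2c)\geq(1+c)/2$, as well as $\sqrt{t_0}\geq2r$ and $r^c\geq2$. It follows that
\[b\geq\tfrac12\sqrt{t_0}\,r^c\geq\max\big(\sqrt{t_0},\,r^{1+c}\big)\geq2r.\]
In particular, $b\geq n_0$ and $b^{2-2c}\leq t_0\leq b^2$, and also $5b^{-2c}\leq\varepsilon/3$. Let $g:\FF^b\times\FF^b\to\FF^{t_0}$ be the map given by Theorem \ref{Main}.1. Since $r^2/t_0\leq\varepsilon/4$, all subspaces $U',V'\subset\FF^b$ of dimension at most $r$ satisfy
\begin{equation}\label{eq:inner}
\dim g(U',V')\geq(1-\varepsilon/3)(1-\varepsilon/4)\dim U'\cdot\dim V'.
\end{equation}
Define
\[f(u,v):=\big(g(R_1u,R_1v),\dots,g(R_du,R_dv)\big).\]
This map is explicit, and its output length is
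\[dt_0\leq t_0+\frac{12nt_0}{\varepsilon b}\leq\frac{5r^2}{\varepsilon}+\frac{60\,nr^{1-c}}{\varepsilon^2}.\]

Let $U,V\subset\FF^n$ be nonzero subspaces of dimension at most $r$. By Lemma \ref{l:Taylor}, there is some $j\leq d$ with
\[\frac{\dim(U\cap\ker R_j)}{\dim U}+\frac{\dim(V\cap\ker R_j)}{\dim V}\leq\frac{4n}{bd}\leq\frac\varepsilon3.\]
For this $j$, we have $\dim R_jU\cdot\dim R_jV\geq(1-\varepsilon/3)\dim U\cdot\dim V$. The space $f(U,V)$ projects onto $g(R_jU,R_jV)$, so \eqref{eq:inner} gives
\[\dim f(U,V)\geq(1-\varepsilon/3)^2(1-\varepsilon/4)\dim U\cdot\dim V\geq(1-\varepsilon)\dim U\cdot\dim V.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}.3 (Many Sources)]
For $k=1$, the identity map has the required output length. Suppose that the result holds for $k$. Let $f_k$ be an explicit $k$-source $(\leq r,\varepsilon/3)$-condenser with output length
\[t_k=O_{k,\varepsilon}\big(r^k+nr^{(k-1)(1-c)}\big).\]
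After padding with zero coordinates, we may assume that $t_k\geq r^k$. Let $g$ be the $(\leq r^k,\varepsilon/3)$-condenser on $\FF^{t_k}\times\FF^{t_k}$ given by Theorem \ref{Main}.2, and define
\[f_{2k}(u_1,\dots,u_{2k}):=g\big(f_k(u_1,\dots,u_k),\,f_k(u_{k+1},\dots,u_{2k})\big).\]

If $U_1,\dots,U_{2k}$ have dimension at most $r$, then $f_k(U_1,\dots,U_k)$ and $f_k(U_{k+1},\dots,U_{2k})$ have dimension at most $r^k$. Therefore,
\[\dim f_{2k}(U_1,\dots,U_{2k})\geq(1-\varepsilon/3)^3\prod_i\dim U_i\geq(1-\varepsilon)\prod_i\dim U_i.\]
The map $f_{2k}$ is explicit, and its output length is
\[O_\varepsilon\big(r^{2k}+t_k\,r^{k(1-c)}\big)=O_{k,\varepsilon}\big(r^{2k}+nr^{(2k-1)(1-c)}\big).\]
The result follows for all powers of two by induction.
\end{proof}

\section{Open Problems}

\subsection{Finite fields}

For a fixed integer map, being a condenser over $\FF$ is a first-order statement about $\FF$. So each of our maps is also a condenser over every field of sufficiently large characteristic. This argument gives no useful bound on the characteristic, and the orthogonal projections in Lemma \ref{l:moments} have no evident replacement over a finite field.

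\begin{conj}
The bound of Theorem \ref{Main}.2 can be attained, for some $c>0$, by a deterministic polynomial-time construction over finite fields of size polynomial in $n/\varepsilon$.
\end{conj}

\subsection{The optimal output length}

Our exponent $c$ is limited by the error and the output length of the extractor in Theorem \ref{t:Li}. For fixed $\varepsilon$, a $(\leq r,\varepsilon)$-condenser has $t=\Omega(r^2+n)$, since $f(u,\cdot)$ must be injective for every $u\neq0$. For sources of dimension exactly $r$, the lower bound of Remark \ref{r:lower} has the same order as the probabilistic upper bound of \cite{FG}.

\begin{conj}
Fix $0<\varepsilon<1$. Over every field of characteristic zero, there are explicit $(\leq r,\varepsilon)$-condensers with output length $O(r^2+n)$, and explicit $(r,\varepsilon)$-condensers with output length $O(r^2+n/r)$.
\end{conj}

\end{document}
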